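\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[$\Delta$-spaces and $l$-dominance]{An elementary proof that $l$-dominance preserves $\Delta$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. K\k{a}kol and A. Leiderman proved that if $X$ is a $\Delta$-space and $C_p(Y)$ is a continuous linear image of $C_p(X)$, then $Y$ is a $\Delta$-space. Both of their proofs pass through the theory of distinguished locally convex spaces. We derive the theorem in a few lines from the definition of a $\Delta$-space, by extending one linearly independent set to a basis.

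The same proof applies to operators with dense range which are defined only on a correct subspace of $C_p(X)$. This removes the assumption of strong correctness from a recent result of A. Leiderman and V. Valov.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All spaces below are Tychonoff. The symbol $C_p(X)$ stands for the vector space of continuous functions $X\to\R$ with the pointwise topology. A space $Y$ is \emph{$l$-dominated} by $X$ if some continuous linear operator maps $C_p(X)$ onto $C_p(Y)$.

\begin{definition}[\cite{KL1}, \cite{Knight}]\label{def}
We call $X$ a \emph{$\Delta$-space} if, whenever $A_0\supset A_1\supset\dots$ are subsets of $X$ and $\bigcap_{n\in\omega}A_n=\emptyset$, one can find open sets $U_0\supset U_1\supset\dots$ such that $A_n\subset U_n$ for all $n$ and $\bigcap_{n\in\omega}U_n=\emptyset$.
\end{definition}

For sets of reals the notion goes back to G. M. Reed and E. K. van Douwen (see \cite{Reed}). It entered $C_p$-theory when J. K\k{a}kol and A. Leiderman \cite{KL1} showed that $X$ is a $\Delta$-space exactly when the locally convex space $C_p(X)$ is distinguished. The main theorem of their subsequent paper is the following.

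\begin{theorem}[{\cite[Theorem 3.1]{KL2}}]\label{KL}
Every space which is $l$-dominated by a $\Delta$-space is itself a $\Delta$-space.
\end{theorem}

Two proofs are given in \cite{KL2}. Each uses the characterization from \cite{KL1} in both directions, together with a further criterion for $C_p(X)$ to be distinguished (\cite{FK}, \cite{FKLS}). In the first proof, the criterion is that every element of $\R^X$ lies in the closure of a bounded subset of $C_p(X)$. The operator is extended to a surjection $\R^X\to\R^Y$ by means of the structure theory of products of lines. In the second proof, the criterion is that the strong dual of $C_p(X)$ carries the finest locally convex topology, and this is transferred along the adjoint operator. Recently A. Leiderman and V. Valov \cite[Section 4]{LV} extended the theorem to operators defined on what they call strongly correct subspaces. Their argument also goes through the criterion with bounded sets.

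The purpose of this note is to show that none of this machinery is needed. In Section~\ref{Linear} we verify Definition~\ref{def} for $Y$ directly. A decreasing sequence of sets is carried from $Y$ to $X$ by a basis of the dual of $C_p(X)$, and its open expansion is carried back by the support mapping. Only linear algebra and complete regularity are used. In Section~\ref{Dense} we observe that the same proof strengthens the result of \cite{LV}.

Let us say which ingredients are borrowed. The support mapping and its lower semicontinuity are classical (see \cite{Arch}, \cite[Section 6.8]{vM}). They are used for related preservation theorems in \cite{KK} and \cite{LV}. The linear independence in Lemma~\ref{supp}(3) is the injectivity of the adjoint operator, which is also the starting point of the second proof in \cite{KL2}. A counting version of it appears as folklore in \cite[Section 4]{KK}. Our contribution is the choice of the sets $A_n$ in formula \eqref{key}, which allows one to apply the $\Delta$-property of $X$ directly.

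\section{$\Delta$-spaces and linear images of $C_p(X)$}\label{Linear}

It was remarked in \cite{KL2} that Theorem~\ref{KL} holds for operators with dense range, and we prove it in this form.

\begin{theorem}\label{main}
Let $T\colon C_p(X)\to C_p(Y)$ be a continuous linear operator with dense range. If $X$ is a $\Delta$-space, then so is $Y$.
\end{theorem}

For $x\in X$ and $y\in Y$ define linear functionals on $C_p(X)$ by
\[
\delta_x(f)=f(x),\qquad l_y(f)=(Tf)(y).
\]
We need three standard facts. Their proofs are included to keep the note self-contained.

\begin{lemma}\label{supp}
Let $T$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[{\rm (1)}] For each $y\in Y$ there are a finite set $S(y)\subset X$ and nonzero reals $a_{y,x}$ such that $l_y=\sum_{x\in S(y)}a_{y,x}\delta_x$.
\item[{\rm (2)}] If $U\subset X$ is open, then $V=\{y\in Y: S(y)\cap U\neq\emptyset\}$ is open.
\item[{\rm (3)}] The family $(l_y)_{y\in Y}$ is linearly independent.
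\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity, there is a finite $K\subset X$ such that $l_y$ is bounded, hence zero, on the vector subspace $\bigcap_{x\in K}\ker\delta_x$. Therefore $l_y$ is a linear combination of the $\delta_x$, $x\in K$. Discard the zero terms.

(2) Let $y\in V$ and $x\in S(y)\cap U$. Take a continuous $f$ with $f(x)\neq0$ which vanishes outside $U$ and on $S(y)\setminus\{x\}$. By (1), the continuous function $Tf$ is nonzero at $y$ and vanishes outside $V$. So $V$ is a neighbourhood of $y$.

(3) Suppose that $\sum_{i=1}^k c_il_{y_i}=0$, where the $y_i$ are distinct. Then $\sum_i c_ig(y_i)=0$ for all $g$ in the range of $T$ and, by density, for all $g\in C_p(Y)$. Taking $g$ equal to $1$ at $y_j$ and to $0$ at the other $y_i$, we get $c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{supp}(1) and (3), the family $(l_y)_{y\in Y}$ extends to a Hamel basis $B$ of the vector space $L=\spn\{\delta_x:x\in X\}$. Given subsets $D_0\supset D_1\supset\dots$ of $Y$ with empty intersection, put
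\begin{equation}\label{key}
H_n=\spn\bigl(B\setminus\{l_y:y\in D_n\}\bigr),\qquad
A_n=\{x\in X:\delta_x\notin H_n\}.
\end{equation}
The subspaces $H_n$ increase and their union contains $B$, so this union is $L$. Hence the sets $A_n$ decrease and have empty intersection. Choose open sets $U_n\supset A_n$ as in Definition~\ref{def}, and let
\[
V_n=\{y\in Y:S(y)\cap U_n\neq\emptyset\}.
\]
These sets decrease, and they are open by Lemma~\ref{supp}(2). Their intersection is empty, because each finite set $S(y)$ misses $U_n$ for large $n$.

Finally, let $y\in D_n$. Since $B$ is a basis, $l_y\notin H_n$. As $l_y$ is a linear combination of the $\delta_x$, $x\in S(y)$, one of these $\delta_x$ is not in $H_n$. Thus $S(y)$ meets $A_n\subset U_n$, that is, $y\in V_n$. So $D_n\subset V_n$ for all $n$, and $Y$ is a $\Delta$-space.
\end{proof}

\section{Densely defined operators and further remarks}\label{Dense}

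Following \cite{LV}, a vector subspace $E\subset C_p(X)$ is called \emph{correct} if for every open $W\subset X$ and every $x\in W$ some $f\in E$ vanishes outside $W$ and satisfies $f(x)\neq0$. For instance, the bounded continuous functions form a correct subspace. The next statement was obtained in \cite[Section 4]{LV} under the additional assumption that $E$ is strongly correct.

\begin{theorem}\label{correct}
Let $E$ be a correct subspace of $C_p(X)$, and let $T\colon E\to C_p(Y)$ be a continuous linear operator with dense range. If $X$ is a $\Delta$-space, then so is $Y$.
\end{theorem}

\begin{proof}
Regard $\delta_x$ and $l_y$ as functionals on $E$. The proofs of items (1) and (3) of Lemma~\ref{supp} are unchanged. In item (2), correctness applied to the open set $W=U\setminus(S(y)\setminus\{x\})$ gives the required function $f$ in $E$. The proof of Theorem~\ref{main} uses nothing about $T$ beyond these three items.
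\end{proof}

Correctness cannot be weakened to density, as the device of \cite[Example 1.4]{LV} shows.

\begin{example}
Let $X$ be the set $[0,1]$ with the discrete topology, so that $X$ is a $\Delta$-space. Then $E=C_p[0,1]$ is a dense subspace of $C_p(X)=\R^X$, and the identity maps $E$ onto $C_p[0,1]$. However, $[0,1]$ is not a $\Delta$-space, since compact $\Delta$-spaces are scattered \cite{KL1}.
\end{example}

\begin{remark}
The other preservation theorem of \cite{KL2}, Theorem 2.1 there, states that $Y$ is a $\Delta$-space if some continuous surjection $\varphi$ from a $\Delta$-space $X$ onto $Y$ sends closed sets to $F_\sigma$-sets. Its proof is already elementary and rests on a diagonal argument attributed in \cite{KL2} to van Douwen. Passing to complements shortens it as follows.

Given $D_0\supset D_1\supset\dots$ in $Y$ with empty intersection, choose open sets $U_n\supset\varphi^{-1}(D_n)$ with empty intersection. Write $\varphi(X\setminus U_n)=\bigcup_{k\in\omega}F_{n,k}$ with $F_{n,k}$ closed. The sets $F_{n,k}$ cover $Y$, and $F_{n,k}$ misses $D_m$ whenever $m\geq n$. Hence the open sets $V_m=Y\setminus\bigcup_{n,k\leq m}F_{n,k}$ decrease, have empty intersection and satisfy $D_m\subset V_m$.
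\end{remark}

Linearity is essential for formula \eqref{key}. Our argument therefore does not settle the problem, posed in \cite{KL2}, of whether Theorem~\ref{KL} remains true for uniformly continuous surjections.

\end{document}
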